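\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb,amsmath}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\newenvironment{convention}[1]{\par\medskip\noindent{\bf #1.}}{\par\medskip}

\newcommand{\A}{{\mathcal A}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\C}{{\mathcal C}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\Fin}{{\mathcal S}}
\newcommand{\Hil}{{\mathcal H}}
\newcommand{\Eigone}{{\mathcal E}^1}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbE}{{\mathbb E}}
\newcommand{\bbT}{{\mathbb T}}
\newcommand{\dual}[1]{#1^{\#}}
\newcommand{\ddual}[1]{#1^{\#\#}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\cb}[1]{\left\|#1\right\|_{cb}}
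\newcommand{\ip}[1]{\left\langle #1\right\rangle}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}
\title[Minimal Projections and Isomorphisms]{Minimal Projections and
Bounded Isomorphisms for Triangular Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\theta$ be a bounded isomorphism between triangular subalgebras of
$C^*$-diagonals. Donsig and Pitts showed that $\theta$ is completely
bounded. We give a short direct proof. The double transpose of $\theta$
carries the minimal projections of the diagonal to rank-one idempotents
with sum $I$, and a Gaussian average then gives
$\cb{\theta}\le\frac4\pi\norm{\theta}$. The two norms are equal when
$\theta$ is isometric or preserves the diagonal. The original theorem
asserts that they are always equal. We show that this is false for an
automorphism of the $7\times7$ upper triangular matrices, and that $4/\pi$
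is the best constant. The same argument extends $\theta$ to the weak
closures and yields the algebraic isomorphism of coordinate systems.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{S:intro}

This paper gives a short proof of the automatic complete boundedness
theorem of Donsig and Pitts \cite[Theorem~8.8]{DP}. For $i=1,2$, let
$\A_i$ be a triangular subalgebra of a $C^*$-diagonal $(\C_i,\D_i)$, and
let $\theta:\A_1\to\A_2$ be a bounded isomorphism. Their theorem says that
if $\A_i$ generates $\C_i$, then $\theta$ is completely bounded and
$\cb{\theta}=\norm{\theta}$.

The last equality is false as stated (Example~\ref{seven}), so it has to be
corrected. We prove, without the generation hypothesis, that
\[
\cb{\theta}\le\frac4\pi\norm{\theta},
\]
and that no smaller constant is possible, even with that hypothesis. We
also prove that equality of the norms does hold for isometric and for
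diagonal-preserving isomorphisms. In particular, the application to
isometric isomorphisms in \cite[Theorem~8.9]{DP} is unaffected.

We know of two earlier proofs of complete boundedness. The one in \cite{DP}
develops coordinates based on Kumjian's twist \cite{Kumjian}, transports
them by means of an invariant mean, and extends $\theta$ to an isomorphism
of CSL algebras. It then appeals to work of Gilfeather and Moore \cite{GM}
and of Davidson and Power \cite{DavPow}. Pitts \cite{Pitts} later found a
much shorter deduction, which applies to nontriangular algebras as well.
It has three substantial inputs: the representation theorem
\cite[Theorem~5.9]{DP}, whose proof uses the coordinate theory; the theorem
of Pop, Sinclair and Smith that a MASA norms $\B(\Hil)$
\cite[Theorem~2.7]{PSS}; and the row and column inequalities for bounded
homomorphisms of $C^*$-algebras \cite[Lemma~7.7]{PisierBook}. The resulting
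estimate, $\cb{\theta}\le\norm{\theta}\|\theta^{-1}\|^4$, involves the
inverse of $\theta$.

Our proof uses none of these results. Apart from textbook facts about
von Neumann algebras and double duals, it quotes only the averaging theorem
of Archbold, Bunce and Gregson, which supplies the conditional expectation
in the definition of a $C^*$-diagonal.

Here is an outline. Sections~\ref{S:atoms} and~\ref{S:cb} contain the whole
proof. In Section~\ref{S:atoms} we see that a point of $\hat\D$ is both a
minimal projection in the double dual and a character of the triangular
algebra. These facts are in \cite[Section~5]{DP}, and the second is due to
Muhly, Qiu and Solel \cite[Theorem~4.7]{MQS} in the nuclear case. We derive
them directly from the axioms. An isomorphism preserves characters, and
Proposition~\ref{rankone} deduces in a few lines that it sends the minimal
projections to rank-one idempotents with sum $I$. This is all that the
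norm estimate, Theorem~\ref{main}, requires. There we compress a matrix
between a row and a column, as Smith does in \cite[Theorem~2.1]{Smith}.
The idempotents need not be selfadjoint, and we compensate with the
Gaussian average familiar from the little Grothendieck theorem
\cite[Section~5]{PisierGT}. The closest precedent for this step is
Tselishchev's proof \cite{Tsel} that $\cb{\Phi}\le2\norm{\Phi}$ for linear
maps on $\ell^\infty_n$ which send the unit vectors to rank-one operators.

Section~\ref{S:sharp} contains the counterexample and the sharpness of
$4/\pi$. In Section~\ref{S:coord} we observe that two other main results of
\cite{DP}, which were steps in the original proof, also follow from
Proposition~\ref{rankone}.

\section{Minimal Projections and Characters}\label{S:atoms}

In this section we fix terminology and prove the two facts about a single
triangular algebra that we need.

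\begin{convention}{Notational Convention}
As in \cite{DP}, $\dual X$ is the dual of a Banach space $X$. If $X$ is a
closed subspace of a $C^*$-algebra $\C$, we identify $\ddual X$ with the
weak-$*$ closure of $X$ in the von Neumann algebra $\ddual\C$. Infinite
sums converge weak-$*$. For background, see \cite[Chapters III and V]{Tak}.
\end{convention}

Let $\C$ be a unital $C^*$-algebra and $\D$ an abelian $C^*$-subalgebra
containing the unit, with character space $\hat\D$. One says that $\D$ has
the \textit{extension property} if each $\rho\in\hat\D$ has exactly one
extension to a state of $\C$.

\begin{theorem}[{\cite[Corollary~2.7]{ABG}}]\label{ABG}
If $\D$ has the extension property, then $\D$ is a MASA and there is a
conditional expectation $E:\C\to\D$ such that, for each $x\in\C$, $E(x)$
lies in the norm-closed convex hull of
$\{uxu^*:u\in\D\text{ unitary}\}$.
\end{theorem}

\begin{defn}
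A \textit{normalizer} is an element $v\in\C$ with $v\D v^*\subseteq\D$ and
$v^*\D v\subseteq\D$. The pair $(\C,\D)$ is a \textit{$C^*$-diagonal} if
$\D$ has the extension property, the normalizers have dense span in $\C$,
and $E$ is faithful. A norm-closed subalgebra $\A\subseteq\C$ is
\textit{triangular} if $\A\cap\A^*=\D$.
\end{defn}

\begin{convention}{Context for Section~\ref{S:atoms}}
Let $(\C,\D)$ be a $C^*$-diagonal. For $\rho\in\hat\D$, we also write
$\rho$ for the state $\rho\circ E$ and for its normal extension to
$\ddual\C$. As for any abelian $C^*$-algebra, the minimal projections of
$\ddual\D$ are the supports $p_\rho$ of the characters. They are pairwise
orthogonal, $\rho(p_\rho)=1$, and $dp_\rho=\rho(d)p_\rho$ for $d\in\D$. Put
$z=\sum_{\rho\in\hat\D}p_\rho$.
\end{convention}

\begin{lemma}\label{atoms}
Let $\rho\in\hat\D$.
\begin{enumerate}
\item For all $x\in\ddual\C$, $p_\rho xp_\rho=\rho(x)p_\rho$. Thus $p_\rho$
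is minimal in $\ddual\C$.
\item If $v$ is a normalizer and $\norm{vp_\rho}=1$, then
$vp_\rho v^*=p_\sigma$ for some $\sigma\in\hat\D$, and
$p_\sigma vp_\rho=vp_\rho$.
\item The projection $z$ is central in $\ddual\C$, and $x\mapsto zx$ is
injective on $\C$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $\omega$ is a normal state of $p_\rho\ddual\C p_\rho$, then the
normal state $x\mapsto\omega(p_\rho xp_\rho)$ agrees with $\rho$ on $\D$.
By the extension property it equals $\rho$. Since normal states separate
points, (1) follows.

(2) By (1), $vp_\rho$ is a partial isometry whose initial projection
$p_\rho$ is minimal. Its final projection $vp_\rho v^*$ is therefore
minimal, and it lies in $v\ddual\D v^*\subseteq\ddual\D$.

(3) By (2), $zvz=vz$ for every normalizer $v$. Hence $zxz=xz$ for all
$x\in\ddual\C$, and taking adjoints shows that $z$ is central. If $x\in\C$
and $zx=0$, then (1) gives $\rho(E(x^*x))=0$ for every $\rho$. As $E$ is
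faithful, $x=0$.
\end{proof}

The unit of the von Neumann algebra $z\ddual\C$ is a sum of minimal
projections, so $z\ddual\C$ is a direct sum of type I factors
$\B(\Hil_k)$. We let it act on $\Hil=\bigoplus_k\Hil_k$. Then $z$ is the
identity operator and each $p_\rho$ has rank one.

The next lemma is the only place where triangularity is used. The averaging
step in its proof comes from \cite[Proposition~3.8]{DP}.

\begin{lemma}\label{characters}
If $\A$ is triangular, then the characters of $\A$ are exactly the
functionals $\rho|_\A$, $\rho\in\hat\D$.
\end{lemma}

\begin{proof}
A character of $\A$ is unital and has norm one, so it extends to a state of
$\C$. This state restricts to some $\rho\in\hat\D$, and hence equals
$\rho$.

Conversely, let $\rho\in\hat\D$ and $a,b\in\A$. By Lemma~\ref{atoms},
\[
\rho(ba)p_\rho=p_\rho bzap_\rho=\sum_{\sigma\in\hat\D}p_\rho bp_\sigma ap_\rho .
\]
The term with $\sigma=\rho$ is $\rho(b)\rho(a)p_\rho$, so we must show that
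the others vanish. Suppose $\sigma\ne\rho$ and $p_\sigma ap_\rho\ne0$. Then
$p_\sigma vp_\rho\ne0$ for some normalizer $v$, and after scaling $v$ we
have $p_\sigma=vp_\rho v^*$. The term in question is thus
$\rho(bv)\rho(v^*a)p_\rho$.

By Theorem~\ref{ABG}, $vE(v^*a)$ is a limit of convex combinations of
elements $(vuv^*)au^*$ with $u\in\D$, so it lies in $\A$. Likewise
$vE(v^*b^*)\in\A^*$. Since $\D$ is abelian,
$m:=vE(v^*a)E(v^*b^*)$ lies in $\A\cap\A^*=\D$. Therefore
\[
0=p_\sigma mp_\rho=\rho(v^*a)\,\overline{\rho(bv)}\;p_\sigma vp_\rho,
\]
and so $\rho(bv)\rho(v^*a)=0$.
\end{proof}

\section{Complete Boundedness of Isomorphisms}\label{S:cb}

We first locate the images of the minimal projections under an isomorphism,
and then estimate the matrix norms.

\begin{convention}{Standing Assumptions for Section~\ref{S:cb}}
For $i=1,2$, $\A_i$ is a triangular subalgebra of a $C^*$-diagonal
$(\C_i,\D_i)$, with central projection $z_i$ as above, and $\Hil$ is the
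space on which $z_2\ddual{\C_2}$ acts. We fix a bounded isomorphism
$\theta:\A_1\to\A_2$ and use the same letter for its double transpose.
This is a weak-$*$ homeomorphism of $\ddual{\A_1}$ onto $\ddual{\A_2}$ with
the same norm. It is multiplicative because multiplication is separately
weak-$*$ continuous.
\end{convention}

By Lemma~\ref{characters}, the formula $\rho'=\rho\circ\theta^{-1}$ defines
a bijection $\rho\mapsto\rho'$ of $\hat\D_1$ onto $\hat\D_2$. The formula
holds on $\ddual{\A_2}$ by continuity. Identity~\eqref{key} below also
appears in the proof of \cite[Theorem~7.7]{DP}, and the equality
$\theta(z_1)=z_2$ corresponds to \cite[Lemma~8.1]{DP}.

\begin{proposition}\label{rankone}
For every $\rho\in\hat\D_1$,
\begin{equation}\label{key}
\theta(p_\rho)=\theta(p_\rho)\,p_{\rho'}\,\theta(p_\rho).
\end{equation}
Each $\theta(p_\rho)$ lies in $z_2\ddual{\C_2}$ and has rank one on $\Hil$,
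and $\theta(z_1)=z_2$.
\end{proposition}

\begin{proof}
By Lemma~\ref{atoms}(1),
$p_\rho\theta^{-1}(p_{\rho'})p_\rho=\rho'(p_{\rho'})p_\rho=p_\rho$.
Applying $\theta$ gives \eqref{key}. Since $p_{\rho'}$ lies in the ideal
$z_2\ddual{\C_2}$ and has rank one, the same is true of the nonzero element
$\theta(p_\rho)$. Summing over $\rho$ gives $\theta(z_1)=z_2\theta(z_1)$.
By symmetry, $\theta^{-1}(z_2)=z_1\theta^{-1}(z_2)$, that is,
$z_2=\theta(z_1)z_2$. Hence $\theta(z_1)=z_2$.
\end{proof}

We can now prove the main theorem. A \textit{standard complex Gaussian} is
a random variable $\gamma$ with density $\pi^{-1}e^{-|\zeta|^2}$ on $\bbC$.
It satisfies $\bbE|\gamma|^2=1$ and $\bbE|\gamma|=\sqrt\pi/2$. If
$\gamma_j$ are independent copies of $\gamma$ and $\lambda_j\in\bbC$, then
$\sum\lambda_j\gamma_j$ is distributed as
$(\sum|\lambda_j|^2)^{1/2}\gamma$.

\begin{theorem}\label{main}
The isomorphism $\theta:\A_1\to\A_2$ is completely bounded, and
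\[
\cb{\theta}\le\frac4\pi\norm{\theta}.
\]
If $\theta|_{\D_1}$ is contractive, in particular if $\theta$ is isometric
or $\theta(\D_1)=\D_2$, then $\cb{\theta}=\norm{\theta}$.
\end{theorem}

\begin{proof}
Define a homomorphism $\Theta:\ddual{\A_1}\to\B(\Hil)$ by
$\Theta(a)=z_2\theta(a)$. By Proposition~\ref{rankone}, the
$\Theta(p_\rho)$ are rank-one idempotents with sum $I$. Choose unit vectors
$f_\rho$ and $g_\rho$ spanning the ranges of $\Theta(p_\rho)$ and
$\Theta(p_\rho)^*$. Each of these two families has dense span in $\Hil$.

Let $\Fin\subseteq\ddual{\D_1}$ be the linear span of the $p_\rho$, viewed
as the algebra of finitely supported functions on $\hat\D_1$. Define linear
maps $F,G:\Fin\to\Hil$ by
\[
Fs=\sum_\rho s(\rho)f_\rho,\qquad Gs=\sum_\rho s(\rho)g_\rho.
\]
For $s,t,u,v\in\Fin$ we have $F(us)=\Theta(u)Fs$ and
$G(vt)=\Theta(v^*)^*Gt$, so
\begin{equation}\label{balance}
\ip{\Theta(a)F(us),G(vt)}=\ip{\Theta(v^*au)Fs,Gt}
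\qquad(a\in\ddual{\A_1}).
\end{equation}

Let $[a_{ij}]\in M_n(\A_1)$ be a contraction. By Lemma~\ref{atoms}(3),
$[\theta(a_{ij})]$ and $[\Theta(a_{ij})]$ have the same norm. As $F$ and
$G$ have dense range, this norm is the supremum of $|L|$, where
\[
L=\sum_{i,j=1}^n\ip{\Theta(a_{ij})Fc_j,Gd_i}
\]
and $c_j,d_i\in\Fin$ satisfy $\sum\norm{Fc_j}^2=\sum\norm{Gd_i}^2=1$. Fix
such $c_j$ and $d_i$. With the convention $0/0=0$, put
\[
c=\Bigl(\sum_j|c_j|^2\Bigr)^{1/2},\quad
d=\Bigl(\sum_i|d_i|^2\Bigr)^{1/2},\quad
b=\sum_{i,j}(d_i/d)^*\,a_{ij}\,(c_j/c).
\]
The element $b\in\ddual{\A_1}$ is the product of a row, a matrix and a
column, all contractions. So $\norm b\le1$, and \eqref{balance} gives
\begin{equation}\label{scalar}
L=\ip{\Theta(b)Fc,Gd}.
\end{equation}

If $\theta|_{\D_1}$ is contractive, the $\Theta(p_\rho)$ are contractive
idempotents, hence orthogonal projections. Then $(f_\rho)$ and $(g_\rho)$
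are orthonormal, so $\norm{Fc}=\norm{Gd}=1$ and $|L|\le\norm\theta$. This
proves the second assertion.

In general, for $s,t\in\Fin$ we may write $|s|=us$ and $|t|=vt$ with
contractions $u,v\in\Fin$. By \eqref{balance},
\begin{equation}\label{phases}
\bigl|\ip{\Theta(b)F|s|,G|t|}\bigr|\le\norm\theta\norm{Fs}\norm{Gt}.
\end{equation}
Take $s=\sum\gamma_jc_j$ and $t=\sum\gamma_i'd_i$, where the $\gamma_j$ and
$\gamma_i'$ are independent standard complex Gaussians. Then $s$ and $t$
are independent, and
\[
\bbE|s|=\tfrac{\sqrt\pi}2\,c,\qquad \bbE|t|=\tfrac{\sqrt\pi}2\,d,\qquad
\bbE\norm{Fs}^2=\bbE\norm{Gt}^2=1.
\]
From \eqref{scalar} and \eqref{phases} we conclude that
\[
\frac\pi4|L|=\bigl|\bbE\ip{\Theta(b)F|s|,G|t|}\bigr|
\le\norm\theta\;\bbE\norm{Fs}\;\bbE\norm{Gt}\le\norm\theta.\qedhere
\]
\end{proof}

\section{Sharpness of the Constant}\label{S:sharp}

We now show that Theorem~\ref{main} cannot be improved. Let $D_n$ and $T_n$
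be the diagonal and the upper triangular matrices in $M_n$. Then
$(M_n,D_n)$ is a $C^*$-diagonal, and $T_n$ is a triangular subalgebra which
generates $M_n$. So every automorphism of $T_n$ satisfies the hypotheses of
\cite[Theorem~8.8]{DP}. The following lemma produces automorphisms from
linear maps.

\begin{lemma}\label{transfer}
Let $Y\in M_{k,m}$ and $X\in M_{m,l}$ satisfy $YX=0$, and suppose that the
map $\Phi:D_m\to M_{k,l}$ given by $\Phi(d)=YdX$ is nonzero. With
$n=k+m+l$, there are automorphisms $\theta_t$ of $T_n$, $t>0$, such that
\[
\lim_{t\to\infty}\frac{\cb{\theta_t}}{\norm{\theta_t}}
=\frac{\cb\Phi}{\norm\Phi}.
\]
\end{lemma}

\begin{proof}
Put
\[
K=\begin{pmatrix}0&Y&0\\0&0&X\\0&0&0\end{pmatrix}\in T_n,\qquad
\Delta_t=\diag(t,t^2,\dots,t^n).
\]
Since $K^2=0$, the formula
\[
\theta_t(a)=(I+tK)\,\Delta_ta\Delta_t^{-1}\,(I-tK)
\]
defines an inner automorphism of $T_n$. For $a\in T_n$, the matrix
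$\Delta_ta\Delta_t^{-1}=[t^{i-j}a_{ij}]$ tends to the diagonal part $E(a)$.
Hence $t^{-2}\theta_t$ tends to the map $\Psi(a)=-KE(a)K$. The convergence
holds in both norms, since the space of linear maps on $T_n$ is finite
dimensional.

The only block of $\Psi(a)$ that can be nonzero is the upper right one. It
equals $-\Phi(d)$, where $d\in D_m$ is the middle block of $E(a)$. The map
$a\mapsto d$ is completely contractive and has a completely isometric right
inverse. Thus $\norm\Psi=\norm\Phi$ and $\cb\Psi=\cb\Phi$.
\end{proof}

\begin{example}\label{seven}
\textit{There is an automorphism $\theta$ of $T_7$ with
$\cb\theta>\norm\theta$.}

Let $\omega=e^{2\pi i/3}$, and let $y_0,\dots,y_3\in\bbC^2$ be the columns
of
\[
Y=\begin{pmatrix}-3&1&1&1\\0&\sqrt3\,\omega&\sqrt3\,\omega^2&\sqrt3\end{pmatrix}.
\]
Let $X\in M_{4,1}$ have all entries $1$. Then $YX=0$ and
$\Phi(d)=\sum_jd(j)y_j$. The norms of the $y_j$ are $3,2,2,2$, and
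$\sum_jy_jy_j^*/\norm{y_j}=\frac92I$.

Let $e_1,e_2$ be the usual basis of $\bbC^2$, and define $d_1,d_2\in D_4$
by $d_k(j)=y_j^*e_k/\norm{y_j}$. Then $|d_1|^2+|d_2|^2=I$ and
$\Phi(d_k)=\frac92e_k$. Applying $\Phi$ to the column with entries
$d_1,d_2$ gives $\cb\Phi\ge9/\sqrt2$.

On the other hand, $\norm\Phi=\sum_j|y_j^*h|$ for some unit vector
$h=(h_1,h_2)$. By the Cauchy--Schwarz inequality,
\[
\sum_j|y_j^*h|\le\Bigl(\sum_j\norm{y_j}\Bigr)^{1/2}
\Bigl(\sum_j\frac{|y_j^*h|^2}{\norm{y_j}}\Bigr)^{1/2}=\frac9{\sqrt2}.
\]
Equality requires the four numbers $|y_j^*h|/\norm{y_j}$ to coincide. They
are $|h_1|$ and $\frac12|h_1+\sqrt3\,\omega^{-j}h_2|$, $j=1,2,3$. The last
three coincide only if $h_1=0$ or $h_2=0$, and in either case they differ
from the first. So $\norm\Phi<9/\sqrt2\le\cb\Phi$, and
Lemma~\ref{transfer} applies with $n=2+4+1$.
\end{example}

The proof of \cite[Theorem~8.8]{DP} equates the two norms for an
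automorphism of an atomic CSL algebra. Since $T_7$ is such an algebra, this
is the step that fails.

For sharpness we use a two-sided version of the usual extremal example for
the little Grothendieck theorem; compare \cite[Section~5]{PisierGT}.

\begin{theorem}\label{sharp}
The supremum of $\cb\theta/\norm\theta$, over all $n$ and all automorphisms
$\theta$ of $T_n$, is $4/\pi$.
\end{theorem}

\begin{proof}
Theorem~\ref{main} gives the upper bound. Let $x_1,\dots,x_r$ be unit
vectors in $\bbC^N$ with sum $0$, and put
$\kappa=\max_{\norm h=1}\frac1r\sum_i|x_i^*h|$. Index the diagonal of
$D_{r^2}$ by pairs $(i,j)$, and define $\Phi:D_{r^2}\to M_N$ by
\[
\Phi(d)=\frac1{r^2}\sum_{i,j}d(i,j)\,x_ix_j^*.
\]
This map has the form $d\mapsto YdX$ with $YX=\Phi(I)=0$, and
$\norm\Phi\le\kappa^2$. The $M_N$-valued function
$(i,j)\mapsto\bar x_i\bar x_j^*$ is an element of $M_N(D_{r^2})$ of norm
one. Its image under $\mathrm{id}\otimes\Phi$ is $\xi\xi^*$, where
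$\xi=\frac1r\sum_i\bar x_i\otimes x_i$. Since
$\ip{\xi,\sum_ke_k\otimes e_k}=1$, we have $\norm\xi^2\ge1/N$. Hence
\[
\cb\Phi/\norm\Phi\ge1/(N\kappa^2).
\]

Choose the $x_i$ in pairs $\pm x$, with empirical distribution approaching
the uniform probability measure $\mu$ on the unit sphere. The functions
$x\mapsto|x^*h|$, $\norm h=1$, are equicontinuous, so $\kappa$ approaches
$\kappa_N:=\int|x^*e_1|\,d\mu(x)$.

Let $\Gamma\in\bbC^N$ have independent standard complex Gaussian entries.
Then $\Gamma/\norm\Gamma$ has distribution $\mu$ and is independent of
$\norm\Gamma$, so $\kappa_N\,\bbE\norm\Gamma=\sqrt\pi/2$. As
$\norm\Gamma^2$ has mean $N$ and variance $N$,
\[
\bbE\bigl|\norm\Gamma-\sqrt N\bigr|\le
N^{-1/2}\,\bbE\bigl|\norm\Gamma^2-N\bigr|\le1.
\]
Thus $N\kappa_N^2\to\pi/4$, and Lemma~\ref{transfer} finishes the proof.
\end{proof}

\section{Weak Closures and Coordinate Systems}\label{S:coord}

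We close by recovering the isomorphisms of \cite[Theorems~8.2 and~7.7]{DP}.
The standing assumptions of Section~\ref{S:cb} are again in force.

The representation $x\mapsto zx$ of Section~\ref{S:atoms} is the direct sum
of the GNS representations of the states $\rho\in\hat\D$, one from each
unitary equivalence class. This is the representation used in \cite{DP}.
The weak-$*$ closure of $z\A$ is $z\ddual\A$.

\begin{corollary}
The map $z_1a\mapsto z_2\theta(a)$, $a\in\A_1$, extends uniquely to a
weak-$*$ continuous isomorphism of $z_1\ddual{\A_1}$ onto
$z_2\ddual{\A_2}$.
\end{corollary}

\begin{proof}
Since $\theta(z_1)=z_2$, the restriction of $\theta$ to $z_1\ddual{\A_1}$
is such an extension. It is unique by density.
\end{proof}

An \textit{eigenfunctional} on $\A$ with range $\sigma$ and source $\rho$
is a nonzero $\phi\in\dual\A$ with $\phi(dae)=\sigma(d)\phi(a)\rho(e)$ for
all $a\in\A$ and $d,e\in\D$. Those of norm one form the \textit{coordinate
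system} $\Eigone(\A)$. By weak-$*$ continuity, the condition on $\phi$ says
that $\phi(a)=\phi(p_\sigma ap_\rho)$. Each corner
$p_\sigma\ddual\A p_\rho$ has dimension at most one. Hence
$w\mapsto\rho(w^*\,\cdot\,)$ identifies the norm-one elements of these
corners with $\Eigone(\A)$.

For a normalizer $v$, the element $vp_\rho/\norm{vp_\rho}$ corresponds to
Kumjian's functional $[v,\rho]=\rho(v^*\,\cdot\,)/\rho(v^*v)^{1/2}$. So the
product $[v_1,\rho_1][v_2,\rho_2]=[v_1v_2,\rho_2]$ of composable
eigenfunctionals corresponds to multiplication in $\ddual\A$.

\begin{corollary}
There is an algebraic isomorphism of $\Eigone(\A_1)$ onto $\Eigone(\A_2)$
extending $\rho\mapsto\rho'$. That is, there is such a bijection which
respects ranges, sources, products and the action of $\bbT$.
\end{corollary}

\begin{proof}
For $w\in p_\sigma\ddual{\A_1}p_\rho$, put
$w'=p_{\sigma'}\theta(w)p_{\rho'}$. By \eqref{key},
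$\theta(p_\sigma)w'\theta(p_\rho)=\theta(w)$. So $w\mapsto w'$ is a linear
injection into $p_{\sigma'}\ddual{\A_2}p_{\rho'}$. By symmetry the two
corners have the same dimension, and the map is onto. It sends $p_\rho$ to
$p_{\rho'}$, by Lemma~\ref{atoms}(1). If $w_1\in p_\tau\ddual{\A_1}p_\sigma$
and $w_2\in p_\sigma\ddual{\A_1}p_\rho$, then \eqref{key} gives
$\theta(w_1)p_{\sigma'}\theta(w_2)=\theta(w_1w_2)$, so
$w_1'w_2'=(w_1w_2)'$. Norms multiply on composable corners, and therefore
$w\mapsto w'/\norm{w'}$ is the required bijection.
\end{proof}

\end{document}
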